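\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\tpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf\thesubsection.} {\em #1. ---} }
\newcommand{\epoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf\thesubsection.} {\em #1.} }
\newcommand{\bpoint}[1]{\vspace{3mm}\par\noindent\refstepcounter{subsection}{\bf\thesubsection.} {\bf #1.} }
\newcommand{\bpf}{\noindent{\em Proof. }}
\newcommand{\epf}{\qed\vspace{6pt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\pagestyle{plain}
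\title{A direct proof that simple quadrics cut out the moduli space of
$n$ points on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quotient of $n$ weighted points on the projective line has a natural
projective embedding. Howard, Millson, Snowden and Vakil showed that,
apart from the Segre cubic, its image is defined scheme-theoretically by
linear relations and simple binomial quadrics. This note gives a short
proof. Once a single coordinate is inverted, the quotient is a space of
matrices of rank at most one, and three instances of the relations
account for the $2\times 2$ minors. There is no induction on $n$, and
stable and strictly semistable points are treated together. The argument
works over any ring. Over the integers it shows that the relations define
exactly the quotient, except for one extra reduced point of
characteristic $3$ in the case of unit weights.
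\end{abstract}
\maketitle
\tableofcontents

{\parskip=7pt

\section{Introduction}

Give $n$ ordered points of $\proj^1$ positive integer weights
$\vw=(w_1,\dots,w_n)$. If the total weight is odd there are no invariants
of multidegree $\vw$, and one replaces $\vw$ by $2\vw$. We therefore
assume throughout that $\sum w_i=2m$. A configuration is {\em stable} if
each point of the line carries weight less than $m$, and {\em semistable}
if each carries weight at most $m$. The invariants of multidegree $\vw$
embed the quotient $M_\vw=(\proj^1)^n/\!/SL_2$ in projective space. They
satisfy three evident kinds of relation, recalled in \S\ref{relations}:
the {\em sign}, {\em Pl\"ucker} and {\em simple binomial} relations. Let
$V_\vw$ be the projective scheme that these define. In the
{\em equilateral} case $\vw=1^n$ we write $M_n$ and $V_n$.

Our aim is a short proof of the main theorem of Howard, Millson, Snowden
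and Vakil \cite[Thm.~1.1]{quadrics}, in the following form.

\tpoint{Main Theorem}\label{main}
{\em Suppose $\vw\neq(1,1,1,1,1,1)$.
\begin{enumerate}
\item[(a)] Over a field of characteristic $0$, the natural embedding
identifies the GIT quotient $(\proj^1)^n/\!/SL_2$ with the scheme $V_\vw$.
\item[(b)] Work over $\Z$, or over any commutative ring $k$, and suppose
that stable configurations exist (all $w_i<m$). Then they have a fine
moduli space, which the invariants embed as a locally closed subscheme of
projective space. Its scheme-theoretic closure $M_\vw$ satisfies
$$
V_\vw=\begin{cases}
M_\vw\sqcup\Spec k/3k&\text{if $\vw=1^n$ and $n\geq 8$,}\\
M_\vw&\text{otherwise.}
\end{cases}
$$
\end{enumerate}}

Part (b) is local on the base, so it holds over any base scheme. It
differs from the statement in \cite{quadrics} by the term $\Spec k/3k$,
which is empty when $3$ is invertible. This correction is unavoidable: as
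worded there, (b) is false for $\vw=1^n$, $n\geq 8$, in characteristic
$3$, and \S\ref{signpoint} exhibits the extra point. (If some $w_i\geq m$,
the moduli space is empty, and we still prove that $V_\vw$ is the
quotient.)

Here is the plan. In the equilateral case the coordinates are indexed by
perfect matchings of the $n$ points. Where one coordinate is nonzero,
$M_n$ is a space of $(m-1)\times(m-1)$ matrices $W$ of rank at most one
with diagonal entries written as $t_i(1-t_i)$ (\S\ref{chart}). In
\S\ref{proofsec} we show that the same $t_i$ and $W_{ij}$ generate the
functions on the corresponding open subset of $V_n$. It remains to see
that the $2\times2$ minors of $W$ vanish there. For the non-principal
minors this is one line of exterior algebra. The principal minors are
Segre cubics, and for $n\geq 8$ a single further identity shows that they
vanish away from the extra point. Other weights follow by taking a linear
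section.

\bpoint{Related work}
The proof in \cite{quadrics}, later incorporated into \cite{duke}, is an
induction on $n$. It starts from a presentation of the ring of eight
points obtained in \cite{first}, together with a character computation.
It has separate arguments for $n=10$, for $n=12$ and for the strictly
semistable points, and it reaches general weights through the non-crossing
basis and the proof of Kempe's theorem \cite{kempe}. None of these is used
here. Beyond the construction of the GIT quotient, recalled in
\S\ref{quotient}, we assume no results from invariant theory.

The same authors later proved the stronger statement that the quadrics
generate the whole ideal of relations, over $\mathbb{Q}$ \cite{ideal} and
after inverting small primes \cite{integral}. That proof is much longer,
uses toric degenerations and representations of the symmetric group, and
again rests on the case of eight points. We say nothing about the ideal.
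The special role of the prime $3$ was also known to them: by a
computer-assisted result \cite[Thm.~1.2]{eight}, the ideal of $M_8$ is
generated by quadrics over $\Z[1/3]$, but needs a cubic generator over
$\Z$. We claim no priority for the need to treat $3$ separately.

Several ingredients below are borrowed. The graphical notation, which goes
back to Kempe, and the device of splitting a weighted point into a
``clump'' of points of weight one, are as in \cite{quadrics}. Matrices of
rank one appear in \cite[\S 3]{quadrics}, on smaller open sets that do not
cover $M_n$. The covering used here, and the computation of its invariants
by slicing, are due to Alper \cite[\S 4]{alper}; we include a proof of
Lemma~\ref{rankone} only for completeness. The contribution of this note
is \S\ref{proofsec}, which derives the equations of these open sets
directly from the quadrics.

\section{The invariants and their relations in graphical form}

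Schemes are over a commutative ring $k$. A {\em graph} has vertices
$1,\dots,n$ and directed edges, possibly repeated, none of which is a
loop. The edge with tail $x$ and head $y$ is written $xy$, and a dot
denotes union of edge sets. The {\em multidegree} of a graph is its list
of valences. A {\em matching} of a set of vertices is a graph of valence
one on that set and zero elsewhere; if no set is named, we mean all the
vertices. For points $p_x=(u_x:v_x)$ of $\proj^1$, put
$$
[xy]=u_xv_y-v_xu_y,\qquad [\Ga]=\prod_{xy\in\Ga}[xy].
$$

\epoint{The relations}\label{relations}
Take a variable $X_\Ga$ for each graph of multidegree $\vw$. The subscheme
$V_\vw\subset\Proj k[X_\Ga]$ is defined by
\begin{align*}
X_{xy\cdot\Ga}&=-X_{yx\cdot\Ga}&&\text{(sign),}\\
X_{cd\cdot xy\cdot\Ga}&=X_{cy\cdot xd\cdot\Ga}+X_{cx\cdot dy\cdot\Ga}
&&\text{(Pl\"ucker),}\\
X_{\De_1\cdot\Ga_1}X_{\De_2\cdot\Ga_2}&=X_{\De_1\cdot\Ga_2}X_{\De_2\cdot\Ga_1}
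&&\text{(simple binomial).}
\end{align*}
Here $c,d,x,y$ are distinct, and $\De_1,\De_2$ are matchings of the same
four vertices. All three relations hold for $X_\Ga=[\Ga]$.

\epoint{The quotient}\label{quotient}
Let $R=\bigoplus_d H^0((\proj^1)^n,\oh(d\vw))^{SL_2}$ and $G=PGL_2$. For a
graph $\De$ of multidegree $\vw$, the locus $U_\De\subset(\proj^1)^n$
where $[\De]\neq0$ is affine and $G$-invariant. The locus $[\De]\neq 0$ in
$\Proj R$ is $\Spec\oh(U_\De)^G$. We {\em define} $M_\vw$ to be the union
of these open subschemes of $\Proj R$. The substitution
$X_\Ga\mapsto[\Ga]$ gives a morphism $M_\vw\to V_\vw$, under which the
preimage of $\{X_\De\neq0\}$ is $\Spec\oh(U_\De)^G$.

Every semistable configuration lies in some $U_\De$. Indeed, make a list
of length $2m$ in which vertex $i$ occurs $w_i$ times and vertices at the
same point of $\proj^1$ are consecutive, and join the $j$th entry to the
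$(j+m)$th. Over a field of characteristic $0$, the GIT quotient is
$\Proj R$, and the semistable configurations map onto it
\cite[Thm.~1.10]{git}, \cite[Ch.~11]{dolgachev}. So in that case $M_\vw$
is the GIT quotient. That $M_\vw$ is also the closure named in
Theorem~\ref{main}(b) will follow from Proposition~\ref{stable}.

\epoint{The extra point}\label{signpoint}
Let $\vw=1^n$ with $n\geq6$. For a matching $\Ga=c_1d_1\cdots c_md_m$, let
$\sgn\Ga$ be the sign of the permutation $(c_1,d_1,\dots,c_m,d_m)$ (an
``orientation'' in the sense of \cite[\S 2.2]{ideal}). The values
$X_\Ga=\sgn\Ga$ satisfy the sign and simple binomial relations, and they
turn each Pl\"ucker relation into $1=-1-1$. They therefore define a closed
subscheme
$$
E\cong\Spec k/3k
$$
of $V_n$. It is disjoint from $M_n$. To see this, let $\sigma$ run over
the permutations of the heads of three edges of a matching $\Ga$. The
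Segre cubic relation
$\prod_{\sigma\text{ even}}X_{\sigma\Ga}=\prod_{\sigma\text{ odd}}X_{\sigma\Ga}$
holds on $M_n$, because the two sides contain the same edges. On $E$ it
reads $1=-1$.

\section{An analysis of the open set attached to a matching}\label{chart}

Take $2m$ points of weight one, and fix a matching
$$
\De=ab\cdot x_1y_1\cdots x_ry_r,\qquad r=m-1.
$$
The set $U_\De$ does not depend on the order or the directions of these
edges.

\bpoint{The slice}
Let $Z\subset U_\De$ be the locus where $p_a=(1:0)$ and $p_b=(0:1)$. Let
$T\subset G$ be the torus acting by $(u:v)\mapsto(u:\lambda v)$. Any
family of configurations in $U_\De$ can be moved into $Z$, Zariski-locally
on its base, by an element of $G$ that is unique up to $T$. Hence for
every $G$-invariant closed subscheme $Y\subset U_\De$, restriction gives
\begin{equation}\label{slice}
\oh(Y)^G=\oh(Y\cap Z)^T.
\end{equation}
Now $Z$ is a product of $r$ copies of the complement of the diagonal in
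$\proj^1\times\proj^1$. The Segre embedding makes each copy an affine
quadric, with coordinates
$$
\al_i=\frac{u_{x_i}v_{y_i}}{[x_iy_i]},\qquad
\be_i=-\frac{v_{x_i}v_{y_i}}{[x_iy_i]},\qquad
\ga_i=\frac{u_{x_i}u_{y_i}}{[x_iy_i]}.
$$
Explicitly, $Z=\Spec S$, where
$$
S=k[\al_i,\be_i,\ga_i: 1\leq i\leq r]\big/\big(\be_i\ga_i-\al_i(1-\al_i)\big).
$$
The action of $T$ grades $S$, with $\al_i,\be_i,\ga_i$ in degrees
$0,1,-1$. Thus $\oh(U_\De)^G=S_0$.

\tpoint{Lemma (cf.\ \cite[\S 4]{alper})}\label{rankone}
{\em The $k$-algebra $S_0$ is generated by the $\al_i$ and the entries of
the matrix $(\be_i\ga_j)$. The relations among these generators are
generated by the $2\times2$ minors of the matrix and the equations setting
its diagonal entries equal to $\al_i(1-\al_i)$.}

\bpf
The defining relations of $S$ have degree $0$, so $S_0$ is the quotient of
$k[\al,\be,\ga]_0$ by those same relations. Over $k[\al]$, the ring
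$k[\al,\be,\ga]_0$ has a basis of monomials, each of which is a product of
terms $\be_i\ga_j$. Two ways of writing the same monomial as such a
product differ by a permutation of the indices $j$, and the minors effect
the transpositions.
\epf

\bpoint{Coordinates indexed by words}\label{words}
Let $A$ be the coordinate ring of the open set $X_\De\neq0$ in $V_{2m}$,
and let $\phi:A\to S_0$ be the map $X_\Ga/X_\De\mapsto[\Ga]/[\De]$. A
{\em letter} is one of the symbols $1,\bar1,\dots,r,\bar r$. We think of
$i$ as the edge $x_iy_i$ and of $\bar\imath$ as its reverse, so
$x_{\bar\imath}=y_i$ and $y_{\bar\imath}=x_i$, and two bars cancel. A
{\em word} is a sequence $N=e_1\cdots e_\ell$ of letters belonging to
distinct edges. Define $t(N)\in A$ by
$$
t(N)=\frac{X_{ay_{e_1}\cdot x_{e_1}y_{e_2}\cdot x_{e_2}y_{e_3}\cdots x_{e_\ell}b\cdot\Xi}}
{X_{ab\cdot x_{e_1}y_{e_1}\cdot x_{e_2}y_{e_2}\cdots x_{e_\ell}y_{e_\ell}\cdot\Xi}},
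\qquad t(\emptyset)=1,
$$
where $\Xi$ consists of the remaining edges of $\De$. The denominator is
$\pm X_\De$, and the numerator is obtained from it by permuting heads
cyclically. The directions of the edges of $\Xi$ do not affect the ratio.
Put
$$
t_i=t(i),\qquad \bar t_i=1-t_i,\qquad W_{ii}=t_i\bar t_i,\qquad
W_{ij}=t(ij)-t_it_j\quad(i\neq j).
$$
On $Z$ we have $[ab]=1$, $[ay]=v_y$ and $[xb]=u_x$. Hence
$\phi(t(i))=\al_i$ and $\phi(t(ij))=\al_i\al_j+\be_i\ga_j$, that is,
\begin{equation}\label{phi}
\phi(t_i)=\al_i,\qquad\phi(W_{ij})=\be_i\ga_j\qquad\text{for all $i,j$.}
\end{equation}
In particular $\phi$ is surjective. As $\De$ was arbitrary, $M_{2m}$ is a
closed subscheme of $V_{2m}$.

(The notation has a simple origin, which we will not need. A directed edge
determines a rank one idempotent
$\left(\begin{smallmatrix}\al&\be\\ \ga&1-\al\end{smallmatrix}\right)$,
its reverse determines the complementary idempotent, and $\phi(t(N))$ is
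the top left entry of the product spelled by $N$.)

\bpoint{Reduction to the equilateral case}\label{clumps}
Given $\vw$, choose a map $\pi:\{1,\dots,2m\}\to\{1,\dots,n\}$ whose
fibers, the {\em clumps}, have sizes $w_1,\dots,w_n$. Call a matching of
$\{1,\dots,2m\}$ {\em admissible} if none of its edges lies within a
clump. The graphs of multidegree $\vw$ are exactly the images $\pi\Ga$ of
the admissible matchings. Let $L$ be the linear space on which $X_\Ga=0$
for all inadmissible $\Ga$.

Send $X_\Ga$ to $X_{\pi\Ga}$ if $\Ga$ is admissible, and to $0$ otherwise.
Each relation of \S\ref{relations} then becomes zero, a relation of the
same kind, or a consequence of the sign relations. The last case arises
when two of the four distinguished vertices lie in one clump: the matchings
of those four vertices that acquire no loop then all have the same image,
up to directions. (For instance, if $\pi c=\pi d$, the Pl\"ucker relation
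takes the form $0=X_{cy\cdot xc\cdot\Ga}+X_{cx\cdot cy\cdot\Ga}$.) We
obtain a closed embedding
$$
V_\vw\hookrightarrow V_{2m}\cap L.
$$

\tpoint{Proposition}\label{section}
{\em The composite $M_\vw\to V_\vw\hookrightarrow V_{2m}\cap L$ is an
isomorphism onto $M_{2m}\cap L$. Consequently, if
$V_{2m}\cap L=M_{2m}\cap L$, then $M_\vw\to V_\vw$ is an isomorphism.}

\bpf
The open sets $X_\De\neq0$ with $\De$ admissible cover $L$, so we work on
one of them. The diagonal embedding $(\proj^1)^n\to(\proj^1)^{2m}$
identifies $U_{\pi\De}$ with the intersection $Y\subset U_\De$ of the
divisors $p_x=p_y$, taken over pairs $x\neq y$ in a common clump. Passing
to degree $0$ is exact and preserves sums of homogeneous ideals. So by
\eqref{slice}, the map $\oh(U_\De)^G\to\oh(Y)^G$ is surjective, with
kernel $\sum K_{xy}$, where $K_{xy}$ is the ideal of invariants vanishing
on the divisor $p_x=p_y$.

It suffices to show that $K_{xy}$ is generated by the ratios $[\Ga]/[\De]$
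for which $\Ga$ joins $x$ to $y$. These ratios certainly lie in $K_{xy}$.
For the converse, $x$ and $y$ lie on different edges of $\De$, so after
reordering and redirecting the edges we may assume $x=a$ and $y=y_1$. On
$Z$ the divisor is then $v_{y_1}=0$, with ideal $(\al_1,\be_1)$. The degree
$0$ part of this ideal is generated by $\al_1$ and the $\be_1\ga_j$, and
hence by $\phi(t(1))$ and the $\phi(t(1j))$ with $j\neq1$. The numerators
of $t(1)$ and $t(1j)$ contain the edge $ay_1$, as required.

The last assertion holds because a closed embedding with a section is an
isomorphism.
\epf

\tpoint{Proposition}\label{stable}
{\em An open subscheme of $M_\vw$ is a fine moduli space for stable
configurations. If all $w_i<m$, it is schematically dense.}

\bpf
Keep $\De$ and $Y=U_{\pi\De}$ as above. At a geometric point of $Y\cap Z$,
a set of coincident points contains at most one end of each edge of $\De$.
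So the point fails to be stable exactly when every edge has an end at
$p_a$, or every edge has an end at $p_b$. This means that all $\be_i$
vanish, or all $\ga_j$ vanish. The stable locus in $Y$ is therefore the
preimage of the union of the open sets $\be_i\ga_j\neq0$ in
$\Spec\oh(Y)^G$.

After inverting $\be_i\ga_j$, the element $\be_i$ is a unit of degree one
in $\oh(Y\cap Z)$. Hence the locus $\be_i=1$ maps isomorphically onto the
open set $\be_i\ga_j\neq0$ of the quotient. Moreover, any family on which
$\be_i\ga_j$ is invertible is moved into this locus by a unique element of
$G$. Thus the stable locus is a Zariski-locally trivial $G$-bundle over an
open subscheme of $M_\vw$. That subscheme therefore represents stable
families modulo automorphisms of $\proj^1$, taken locally on the base.

If all the weights are less than $m$, then some edge $x_iy_i$ misses the
clump of $a$, and some edge $x_jy_j$ misses the clump of $b$. As a
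function on $Y$,
$$
\be_i\ga_j=-\frac{[ax_i][ay_i][x_jb][y_jb]}{[ab]^2[x_iy_i][x_jy_j]}.
$$
Each bracket involves two different factors of $(\proj^1)^n$. In standard
affine coordinates it is $\pm(z-z')$ or $\pm(1-zz')$, which is a
non-zerodivisor over any $k$. So $\be_i\ga_j$ is a non-zerodivisor in
$\oh(Y)^G$, which proves density.
\epf

\section{Proof of Main Theorem}\label{proofsec}

We keep the notation of \S\ref{words}, and determine the kernel of
$\phi:A\to S_0$. The simple binomial relations enter only through the
following lemma.

\tpoint{Lemma (three identities)}\label{identities}
{\em In $A$, for letters $e,f$ and words $N,N'$, the following hold
whenever all the arguments are words:
\begin{align}
t(NeN')+t(N\bar eN')&=t(NN'),\label{lin}\\
t(efN)\,t(fN')&=t(efN')\,t(fN),\label{quad}\\
t(123)\,t(\bar3\bar1)&=t(13)\,t(\bar3\bar2\bar1).\label{rev}
\end{align}}

\bpf
Identity \eqref{lin} is the Pl\"ucker relation for two edges in the
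numerator of $t(NN')$: the edge $cd$ at the junction of $N$ and $N'$, and
the edge $xy=x_ey_e$.

For \eqref{quad}, put $\De_1=ay_e\cdot x_ey_f$ and
$\De_2=ay_f\cdot x_ey_e$. Then $t(efN)$ and $t(fN)$ have the same
denominator, and their numerators are $X_{\De_1\cdot\Ga}$ and
$X_{\De_2\cdot\Ga}$, with $\Ga$ depending on $N$. So \eqref{quad} is a
simple binomial relation.

For \eqref{rev}, put $\De_1=ay_1\cdot x_3b$ and $\De_2=ax_3\cdot y_1b$. Let
$\Ga_1=x_1y_2\cdot x_2y_3\cdot\Xi$ and $\Ga_2=x_1y_3\cdot x_2y_2\cdot\Xi$,
where $\Xi=x_4y_4\cdots x_ry_r$. Multiplied by $X_\De$, the four factors
in \eqref{rev} are, in order, $X_{\De_1\cdot\Ga_1}$,
$-X_{\De_2\cdot\Ga_2}$, $X_{\De_1\cdot\Ga_2}$ and $-X_{\De_2\cdot\Ga_1}$.
\epf

By \eqref{lin}, reversing the $i$th edge of $\De$ exchanges $t_i$ with
$\bar t_i$, and negates the off-diagonal entries in the $i$th row and
column of $W=(W_{ij})$.

\tpoint{Claim}\label{generation}
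{\em The $t_i$ and $W_{ij}$ generate $A$. Hence $\ker\phi$ is generated by
the $2\times2$ minors of $W$.}

\bpf
For any matching $\Ga$, the undirected graph $\Ga\cdot\De$ is a disjoint
union of cycles, a doubled edge counting as a cycle. If there is only one
cycle, then $X_\Ga/X_\De=\pm t(N)$ for some word $N$. Otherwise, apply the
Pl\"ucker relation to two edges of $\Ga$ on different cycles. In both
resulting terms those two cycles have merged. So the $t(N)$ generate $A$.

By \eqref{quad} with $N'=\emptyset$,
$$
t(efN)\,t(f)=t(ef)\,t(fN),\qquad
t(e\bar fN)\,t(\bar f)=t(e\bar f)\,t(\bar fN).
$$
Subtract, using $t(e\bar fN)=t(eN)-t(efN)$ and $t(f)+t(\bar f)=1$:
\begin{equation}\label{recursion}
t(efN)=t(ef)\,t(fN)-t(e\bar f)\,t(\bar fN)+t(\bar f)\,t(eN).
\end{equation}
If $N\neq\emptyset$, every word on the right is shorter than $efN$. So
words of length at most two suffice, and \eqref{lin} removes their bars.
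The second assertion now follows from \eqref{phi} and Lemma~\ref{rankone},
since $W_{ii}=t_i(1-t_i)$ by definition.
\epf

\tpoint{Claim}\label{nonprincipal}
{\em Every non-principal $2\times2$ minor of $W$ is zero.}

\bpf
Such a minor has rows $i,j$ and columns $h,l$, where we may assume
$i\notin\{h,l\}$. Consider the following four row vectors. They have one
column labeled $\emptyset$, and one for each index other than $i$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
&\emptyset&j&g\neq i,j\\ \hline
P&t(j)&t(j)&t(jg)\\
Q&t(ij)&t(ij)&t(ijg)\\
\bar P&t(\bar\jmath)&0&t(\bar\jmath g)\\
\bar Q&t(i\bar\jmath)&0&t(i\bar\jmath g)
\end{array}
$$
By \eqref{quad}, $P\wedge Q=0$ and $\bar P\wedge\bar Q=0$. Therefore
$$
(P+\bar P)\wedge P\wedge(Q+\bar Q)
=\bar P\wedge P\wedge Q+\bar P\wedge P\wedge\bar Q=0.
$$
Evaluate the sums by \eqref{lin}, and take the minor in columns
$\emptyset,h,l$:
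$$
0=\det\begin{pmatrix}
1&t_h&t_l\\
t_j&t_jt_h+W_{jh}&t_jt_l+W_{jl}\\
t_i&t_it_h+W_{ih}&t_it_l+W_{il}
\end{pmatrix}
=W_{jh}W_{il}-W_{jl}W_{ih}.
$$
This includes the case where $h$ or $l$ equals $j$, because
$t_j=t_j^2+W_{jj}$.
\epf

We are left with the principal minors $s_{ij}=W_{ii}W_{jj}-W_{ij}W_{ji}$.
For six points there is just one, and it is the Segre cubic. With more
points there is room for a third index.

\tpoint{Claim}\label{principal}
{\em If $m\geq4$, then all the $s_{ij}$ with $i\neq j$ are equal to a
single element $s$. It satisfies $16s^2=s$, and $(2t_h-1)s=0$ for every
$h$.}

\bpf
Expanding \eqref{recursion} for words of length three gives
\begin{align*}
t(123)&=t_1t_2t_3+t_3W_{12}+t_1W_{23}+\bar t_2W_{13},\\
t(\bar3\bar2\bar1)&=\bar t_1\bar t_2\bar t_3+\bar t_3W_{21}+\bar t_1W_{32}+t_2W_{31}.
\end{align*}
Also $t(13)=t_1t_3+W_{13}$ and $t(\bar3\bar1)=\bar t_1\bar t_3+W_{31}$.
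Substituting in \eqref{rev}, and writing $W_{ii}$ for $t_i\bar t_i$, we get
\begin{align*}
0=(t_2-\bar t_2)s_{13}
&+\bar t_1(W_{12}W_{33}-W_{13}W_{32})+t_1(W_{23}W_{31}-W_{21}W_{33})\\
&+\bar t_3(W_{11}W_{23}-W_{13}W_{21})+t_3(W_{12}W_{31}-W_{11}W_{32}).
\end{align*}
The last four terms vanish by Claim~\ref{nonprincipal}. The numbering of
the edges was arbitrary, so $(2t_h-1)s_{ij}=0$ for all distinct $h,i,j$.
Since $4W_{hh}=1-(2t_h-1)^2$, it follows that $4W_{hh}s_{ij}=s_{ij}$.

Let $W'$ be the principal $3\times3$ submatrix of $W$ on $h,i,j$. By
Claim~\ref{nonprincipal} its adjugate is diagonal, with $s_{ij}$ in
position $h$. Thus $W'\operatorname{adj}W'=(\det W')I$ gives
$$
W_{ih}s_{ij}=0,\qquad W_{hh}s_{ij}=\det W'.
$$
So $s_{ij}=4\det W'$, which is symmetric in $h,i,j$. Principal minors that
share an index are therefore equal, and hence all are equal. Their common
value $s$ satisfies $(2t_h-1)s=0$, $4W_{hh}s=s$ and $W_{ih}s=0$ for all
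$i\neq h$. Finally,
$$
16s^2=(4W_{11})(4W_{22})s-16W_{12}W_{21}s=s.
$$
This proves the claim.
\epf

\tpoint{Claim}\label{equilateral}
{\em If $m\geq4$, then $V_{2m}=M_{2m}\sqcup E$.}

\bpf
By the three preceding claims, $\ker\phi=(s)=(16s)$, and $16s$ is
idempotent. As $\De$ was arbitrary, $M_{2m}$ is an open and closed
subscheme of $V_{2m}$. Let $E'$ be the complementary open and closed
subscheme. By \S\ref{signpoint}, $E\subset E'$.

On $E'\cap\{X_\De\neq0\}$ the function $s$ is a unit, so $2t_1=1$. Any two
edges of $\De$ can serve as $ab$ and $x_1y_1$. Hence on this set
$$
2X_{\De'}=X_\De
$$
whenever $\De'$ is obtained from $\De$ by exchanging the heads of two
edges. In particular $X_{\De'}$ is invertible there, and the same
statement with $\De$ and $\De'$ interchanged gives $2X_\De=X_{\De'}$. Thus
$3=0$ and $X_{\De'}=-X_\De$.

Every transposition $\tau$ of the vertices either reverses an edge of
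$\De$ or, after redirecting edges, exchanges two heads. So
$X_{\tau\De}=-X_\De$ on $E'\cap\{X_\De\neq0\}$. Repeating this,
$X_{\sigma\De}=\sgn(\sigma)X_\De$ there for every permutation $\sigma$.
These are the equations of $E$, so $E'\subset E$.
\epf

\bpoint{Conclusion of the proof}
If $m\leq2$, then $W$ has no $2\times2$ minors, and $V_{2m}=M_{2m}$ by
Claim~\ref{generation}. Together with Claim~\ref{equilateral}, this
determines $V_\vw$ for all equilateral weights other than $1^6$.

Now suppose some $w_i\geq2$. By Proposition~\ref{section}, we have
$V_\vw=M_\vw$ provided that $V_{2m}\cap L=M_{2m}\cap L$. For $m\leq2$ this
is clear. For $m\geq4$ it holds because every coordinate is a unit on $E$,
so that $E$ misses $L$. For $m=3$, take an admissible $\De$, labeled so
that $a$ and $y_1$ lie in one clump. Then $t(1)=t(12)=0$ on $L$. So the
first row of the $2\times2$ matrix $W$ vanishes on $L$, and with it the
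only minor. By Claim~\ref{generation}, the two intersections agree.

Thus, over every $k$ and for every $\vw\neq1^6$, the scheme $M_\vw$ is
closed in projective space, and $V_\vw$ is as displayed in
Theorem~\ref{main}(b). Proposition~\ref{stable} identifies $M_\vw$ with
the closure of the fine moduli space, which proves (b). Over a field of
characteristic $0$, the scheme $E$ is empty and $M_\vw$ is the GIT
quotient (\S\ref{quotient}), which proves (a). \qed

}

\end{document}
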